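\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\tu}{\widetilde u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Prandtl blow-up criterion by the maximum principle]
{A maximum principle proof of the blow-up criterion for the 2-D Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang and Zhang showed that a monotone solution of the 2-D Prandtl equation with constant outer flow stays regular as long as $\pa_y^2u$ is bounded near the wall. We give a short proof, in which explicit barriers replace the kinetic De Giorgi and Schauder theories. The proof also shows that the condition on $\pa_y^2u$ always holds.
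\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Prandtl equation with outer flow $1$ and constant pressure, for $t>0$ and $(x,y)\in\R^2_+=\R\times[0,\infty)$:
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u=0,\qquad \pa_xu+\pa_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=1,\qquad u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}
Here $(u,v)$ is the velocity in the boundary layer along the wall $y=0$.

Local existence under the monotonicity condition $\pa_yu_0>0$ goes back to Oleinik \cite{OS}. Energy proofs were found by Alexandre, Wang, Xu and Yang \cite{AWXY}, by Masmoudi and Wong \cite{MW}, and by Chen, Wang and Zhang \cite{CWZ}. Without monotonicity, solutions can blow up \cite{EE} and the linearized problem can be ill-posed \cite{GD}.

For monotone data and favorable pressure, Xin and Zhang \cite{XZ} constructed global weak solutions. Xin, Zhang and Zhao \cite{XZZ} proved their uniqueness and interior regularity in Crocco variables. Wang and Zhang \cite{WZ} showed that the solution of \cite{CWZ} can be continued as long as $\pa_y^2u$ is bounded near the wall. They use the kinetic De Giorgi theorem \cite{GIMV}, kinetic Schauder estimates \cite{IM}, separate gradient estimates in three regions, and paradifferential calculus. Recently Jia, Lei and Yuan \cite{JLY} proved smoothness up to the wall without a curvature condition, and obtained global classical solutions of the inflow problem. Their proof combines the fundamental solution of the Kolmogorov equation in a half space with H\"older, $W^{2,p}$ and hypoelliptic estimates. Our purpose is to prove the theorems of \cite{WZ} without any of these tools.
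\smallskip

We take the same data as \cite{WZ}. Thus there are a profile $u_0^s\in C^2([0,\infty))$ and constants $c_0,C_0>0$ such that
\begin{gather}
\pa_yu_0\ge c_0e^{-y},\qquad u_0|_{y=0}=u^s_0(0)=0,\qquad u_0-u_0^s\in H^{3,1}_\mu\cap H^{1,2}_\mu,\label{data1}\\
\sum_{k=0}^2\big(|\pa_y^k(u_0-u_0^s)|+|\pa_y^k(u_0^s-1)|\big)+|\pa_x\pa_yu_0|\le C_0e^{-y}.\label{data2}
\end{gather}
The spaces are defined in Section 2. Let $u^s(t,y)$ solve the heat equation on $y>0$ with $u^s|_{y=0}=0$ and initial value $u_0^s$, and put $\tu=u-u^s$.

Like \cite{WZ}, we start from the local existence theorem of \cite{CWZ}, in the form recorded in \cite[Theorem 1.1]{WZ}: \emph{under \eqref{data1}--\eqref{data2} there are $T,c_1,C_1>0$ and a unique solution of \eqref{eq:P} on $[0,T]$ such that}
\begin{gather}
c_1e^{-y}\le\pa_yu\le C_1e^{-y},\qquad |\pa_y^2u|+|\pa_x\pa_yu|\le C_1e^{-y},\label{class1}\\
\tu\in L^\infty\big(0,T;H^{3,1}_\mu\cap H^{1,2}_\mu\big)\cap L^2\big(0,T;H^{1,3}_\mu\big).\label{class2}
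\end{gather}
Apart from textbook facts, this is the only result that we quote. Let $T^*$ be the supremum of the times $T$ for which such a solution exists, and set
\[
A(t)=\sup_{[0,t]\times\R^2_+}e^y\Big(\sum_{k=0}^2|\pa_y^k(u-1)|+\frac{|\pa_xu|+|\pa_x\pa_yu|}{1+y}\Big).
\]
The first theorem is the continuation criterion of \cite[Theorem 1.1]{WZ}.

\begin{theorem}\label{thm:1}
Suppose that $T^*<\infty$ and that, for some $c,C>0$,
\begin{equation}\label{criterion}
ce^{-y}\le\pa_yu\le Ce^{-y},\qquad A(t)\le C
\end{equation}
for $0\le t<T^*$. Then the solution continues beyond $T^*$ in the class \eqref{class1}--\eqref{class2}.
\end{theorem}

The second theorem says that the criterion is always met.

\begin{theorem}\label{thm:2}
Let $T_1\le T^*$ be finite. Then \eqref{criterion} holds for $0\le t<T_1$, with $c,C$ depending only on $c_0,C_0,T_1$. Consequently $T^*=\infty$.
\end{theorem}

\begin{remark}
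Theorem \ref{thm:2} contains \cite[Theorem 1.2]{WZ}, where the bound on $A(t)$ is obtained under the hypothesis $|\pa_y^2u|\le C$ for $0\le y\le\delta$. Regularity without such a hypothesis was first proved in \cite{JLY}, in the setting described above. Our contribution is the elementary proof.
\end{remark}

We now describe the argument. In the Crocco variables $(t,\xi,\eta)=(t,x,u)$, the vorticity $w=\pa_yu$ solves
\[
\pa_tw+\eta\pa_\xi w=w^2\pa_\eta^2w.
\]
The task is to bound $p=\pa_\eta w$ and $q=\pa_\xi w$. This takes three applications of the maximum principle, each of which covers the wall, the interior and the far field together.
\begin{itemize}
\item[(1)] Where $w$ is close to its supremum or infimum over a cylinder, the coefficient $w^2$ is nearly constant. A truncated Gaussian potential is therefore a barrier, and $w$ has small oscillation on small cylinders. The truncation also gives the barrier the correct normal derivative on the wall.
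\item[(2)] The source term in the equation for $p$ is $-q$. This gives $|q|\le CP^3$, where $P=\max\{1,\sup|p|\}$.
\item[(3)] On a cylinder of size $1/P$, the small oscillation absorbs this source term. If $P$ were large, we would get $|p|\le\frac34P$, a contradiction.
\end{itemize}

These steps have classical origins. Step (1) adapts the growth lemma of Landis \cite{La}, which Abedin and Tralli \cite{AT} extended to Kolmogorov operators with nearly constant coefficients. The deeper theory for measurable coefficients \cite{HZ,LMM} is not needed. Steps (2) and (3) are forms of Bernstein's method. The coupling between $p$ and $q$ is exploited in \cite{IM,WZ}, and the use of small oscillation is in the tradition of \cite{LSU}. For Theorem \ref{thm:1} we use the good unknown of \cite{AWXY,MW}.

\section{Functional spaces and the maximum principle}

Throughout, $T<T^*$ is fixed and subscripts $t,x,y$ denote derivatives. The constants $c_1,C_1$ in \eqref{class1} depend on $T$. They justify the computations but never enter the final estimates.

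\subsection{Weighted spaces and regularity of the solution}

Let $\mu=e^{y/2}$ and $\nu=e^{-y/2}$. We write
\[
\|f\|_\mu=\|\mu f\|_{L^2(\R^2_+)},\qquad \|f\|_\nu=\|\nu f\|_{L^2(\R^2_+)},\qquad
\|f\|_{H^{k,l}_\mu}^2=\sum_{i\le k,\ j\le l}\|\pa_x^i\pa_y^jf\|_\mu^2,
\]
and $L^2_\mu=H^{0,0}_\mu$. The one-dimensional Sobolev inequality and the formula $v=-\int_0^yu_x\,dy'$ give
\begin{equation}\label{embed}
\|f\|_{L^\infty}\le C\|f\|_{H^{1,1}_\mu},\qquad \|\pa_x^kv\|_{L^2_xL^\infty_y}\le\|\pa_x^{k+1}u\|_\mu.
\end{equation}
Odd reflection shows that $u^s$ is smooth for $t>0$ and that
\begin{equation}\label{shear}
|\pa_y^k(u^s-1)|\le C_0e^{t-y},\qquad k=0,1,2.
\end{equation}

Put $w=u_y$. Then
\begin{equation}\label{heat}
\tu_t-\tu_{yy}=F_0:=-uu_x-vw,\qquad \tu=\tu_{yy}=0\quad\text{on }y=0.
\end{equation}
Since $\pa_yF_0=-uw_x-vw_y$, it follows from \eqref{embed} that
\begin{equation}\label{F0}
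\|F_0\|_{H^{1,1}_\mu}\le C\big(1+A(T)\big)\big(\|\tu\|_{H^{2,1}_\mu}+\|\tu\|_{H^{1,2}_\mu}\big).
\end{equation}

Let $\cX$ be the class of bounded functions $f\in C([0,T];L^2_{\rm loc}(\R^2_+))$ with
\[
f_t,\ f_x,\ f_y,\ f_{yy}\in L^2_{\rm loc}\big((0,T]\times\R^2_+\big).
\]
Here compact sets may meet the wall. By interpolation $f_y\in L^4_{\rm loc}$, so $\cX$ is stable under products and smooth compositions.

We have $u,u_x,w,w_x,w_y\in\cX$. Indeed, these functions and $v$ are bounded by \eqref{class1}. By \eqref{class2} and \eqref{F0}, $\tu_t\in L^2(0,T;H^{1,1}_\mu)$, and hence $\tu\in C([0,T];H^{1,2}_\mu)$. Only $w_{yt}$ and $w_{yyy}$ remain to be checked. They are controlled by local $L^2$ regularity for the Dirichlet heat equation satisfied by $\tu_{yy}$, whose source $\pa_y^2F_0$ is in $L^2_{\rm loc}$.

\subsection{Equations for the good unknowns}

Define
\begin{gather*}
p=\frac{w_y}{w},\qquad q=w_x-pu_x,\qquad r=\frac qw=\Big(\frac{u_x}{w}\Big)_y,\\
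\cL=\pa_t+u\pa_x+v\pa_y-\pa_y^2,\qquad \cG=\cL-2p\pa_y.
\end{gather*}
Integrating the bound on $w_x$ in \eqref{class1} from $y=\infty$ gives $|u_x|\le C_1e^{-y}$. So $p,q,r,u_x/w$ belong to $\cX$. In the same way, their initial values are bounded in terms of $c_0,C_0$. We have
\begin{equation}\label{basic}
\cL u=\cL w=0,\qquad \cL(wf)=w\cG f,\qquad [\pa_y,\cL]=w\pa_x-u_x\pa_y.
\end{equation}
Suppose that $U$ solves the linearized equation
\begin{equation}\label{lin}
\cL U-w\int_0^yU_x\,dy'=F.
\end{equation}
By \eqref{basic}, the quotient $Z=U/w$ satisfies
\begin{equation}\label{good}
\cG Z=\int_0^yU_x\,dy'+\frac Fw,\qquad \cL Z_y=\pa_y\Big(2pZ_y+u_xZ+\frac Fw\Big).
\end{equation}
The second equation is the $y$-derivative of the first, in which the term $wZ_x$ cancels. We apply it with $U=u_x$ and $F=-u_x^2$, and we also differentiate $\cL\log w=p^2$ in $y$. The result is
\begin{equation}\label{pqr}
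\cG p=-q,\qquad \cG r=2p_yr,\qquad \cL q=2p_yq.
\end{equation}
On the wall, \eqref{eq:P} gives $u_x=w_y=0$. Therefore
\begin{equation}\label{wall}
p=q_y=r_y=0\quad\text{on }y=0.
\end{equation}

\subsection{The maximum principle}

\begin{lemma}\label{lem:max}
Let $f\in\cX$ satisfy $f\le0$ at $t=0$ and $f_+f_y\ge0$ on $y=0$. Suppose that, for some finite $K$,
\[
\cL f\le K(f+|f_y|)\quad\text{a.e. on }\{f>0\}.
\]
Then $f\le0$.
\end{lemma}

\begin{proof}
Let $\varphi=e^{-|x|-y}$ and $\varphi_n=(\varphi-1/n)_+$. Multiply by $f_+\varphi_n^2$ and integrate. The field $(u,v)$ is bounded, divergence free and tangent to the wall, and the boundary term from $-f_{yy}$ is nonnegative. Thus
\[
\frac12\frac d{dt}\int f_+^2\varphi_n^2+\int|\pa_yf_+|^2\varphi_n^2
\le C\int\big(f_+^2\varphi^2+f_+|\pa_yf_+|\varphi\varphi_n\big).
\]
Absorb the last term, integrate in time and let $n\to\infty$. Gronwall's inequality gives $f_+=0$.
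\end{proof}

Since $p$ is bounded on $[0,T]$, we may replace $\cL$ by $\cG$. The proof involves only $f_+$. Hence it also applies in a relatively open subset of $(0,t_0]\times\R^2_+$ in which $f_+$ has compact support, and regularity is then needed only near that support.

\section{Uniform energy estimates}

In this section we assume the hypotheses of Theorem \ref{thm:1}, so that
\begin{equation}\label{low}
ce^{-y}\le w\le Ce^{-y},\qquad |p|+|v|\le C,\qquad |u_x|+|w_x|\le C(1+y)e^{-y}.
\end{equation}
Constants may depend on the data, on $T^*$ and on \eqref{criterion}, but not on $T$.

\begin{proposition}\label{prop:energy}
The norms in \eqref{class2} are bounded independently of $T<T^*$.
\end{proposition}

The proof rests on one linear estimate.

\begin{lemma}\label{lem:lin}
Let $U\in L^\infty(0,T;H^{1,1}_\mu)$ vanish on the wall and solve \eqref{lin} with $F\in L^2(0,T;L^2_\mu)$. Then
\[
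\|U(t)\|_{H^{0,1}_\mu}^2\le C\|U(0)\|_{H^{0,1}_\mu}^2+C\int_0^t\|F\|_\mu^2\,dt'.
\]
\end{lemma}

\begin{proof}
The function $U$ solves a Dirichlet heat equation with source in $L^2(0,T;L^2_\mu)$. So $U_t$ and $U_{yy}$ lie in that space, and $U\in C([0,T];H^{0,1}_\mu)$. Let $Z=U/w$ and $h=Z_y$. As $Z|_{y=0}=0$, integration by parts gives $\|Z\|_\nu\le2\|h\|_\nu$. Since $U_y=w(h+pZ)$, the norms $\|h\|_\nu$ and $\|U\|_{H^{0,1}_\mu}$ are equivalent.

By \eqref{good}, $h_t+uh_x+vh_y=J_y$, where
\[
J=h_y+2ph+u_xZ+\frac Fw=Z_t+(uZ)_x+vh-\int_0^yU_x\,dy'.
\]
The last expression shows that the flux $J$ vanishes on the wall in the weak sense. Test the equation with $h\varphi_n^2$, where now $\varphi_n=(e^{-|x|/n}\nu-1/n)_+$, and use the first expression for $J$. As in Lemma \ref{lem:max}, we obtain
\[
\|h(t)\|_\nu^2\le\|h(0)\|_\nu^2+C\int_0^t\big(\|h\|_\nu^2+\|F\|_\mu^2\big)\,dt'.
\]
Gronwall's inequality finishes the proof.
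\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
\emph{Horizontal derivatives.} Let $E_k=\|\pa_x^ku\|_{H^{0,1}_\mu}$. The functions $u_x$ and $u_{xx}$ solve \eqref{lin} with right sides
\[
F_1=-u_x^2,\qquad F_2=-3u_xu_{xx}-2v_xw_x.
\]
By \eqref{embed} and \eqref{low}, $\|F_k\|_\mu\le CE_k$ for $k=1,2$. Lemma \ref{lem:lin} and Gronwall's inequality give $E_1+E_2\le C$.

For the third derivative, write $f^\ve=f(t,x+\ve,y)$ and $D_\ve f=(f^\ve-f)/\ve$. Then $D_\ve u_{xx}$ solves \eqref{lin} with
\[
F=D_\ve F_2-(D_\ve u)u_{xxx}^\ve-(D_\ve v)w_{xx}^\ve-(D_\ve w)v_{xx}^\ve.
\]
By \eqref{embed} and the Sobolev inequality in $x$,
\begin{equation}\label{vx}
\|u_{xx}\|_{L^\infty}+\|v_x\|_{L^\infty}\le C(E_2+E_3).
\end{equation}
Hence, uniformly in $\ve$,
\[
\|F\|_\mu\le CE_3+C\big(\|u_{xx}\|_{L^\infty}+\|v_x\|_{L^\infty}\big)E_2\le C(1+E_3).
\]
Apply Lemma \ref{lem:lin}, let $\ve\to0$ and use Gronwall's inequality. This gives $E_3\le C$.

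\emph{Vertical derivatives.} Apply $\pa_x^i\pa_y^j$, with $i\le1$ and $j\le2$, to \eqref{heat} and test with $\mu^2\pa_x^i\pa_y^j\tu$. When $j=2$, move one $y$-derivative off $F_0$. The boundary conditions in \eqref{heat} remove all boundary terms, so
\[
\frac d{dt}\|\tu\|_{H^{1,2}_\mu}^2+\|\tu_y\|_{H^{1,2}_\mu}^2
\le C\|\tu\|_{H^{1,2}_\mu}^2+C\|F_0\|_{H^{1,1}_\mu}^2
\le C\big(1+\|\tu\|_{H^{1,2}_\mu}^2\big).
\]
The last step uses \eqref{F0} and $E_2\le C$. Gronwall's inequality completes the proof.
\end{proof}

\section{Preservation of monotonicity}

We now drop the assumption \eqref{criterion}. In Sections 4 and 5 we take $T<T_1$, and constants depend only on $c_0,C_0,T_1$. The following bound is known \cite{XZ,WZ}; we include a proof.

\begin{proposition}\label{prop:mono}
There are constants $0<m\le1\le M$ such that
\[
m(1-u)\le w\le M(1-u)\quad\text{on }[0,T]\times\R^2_+.
\]
\end{proposition}

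\begin{proof}
Note that $0\le u<1$. By \eqref{data1}--\eqref{data2}, we have $2m_0(1-u)\le w\le M(1-u)$ at $t=0$, for some $0<m_0\le1\le M$. The function $f=w-M(1-u)$ satisfies $\cL f=0$, and $f_y=Mw>0$ on the wall. So $f\le0$ by Lemma \ref{lem:max}.

It follows that $\cL(1-u^2)=2w^2\le2M^2(1-u^2)$. Hence $f=m_0e^{-2M^2t}(1-u^2)-w$ satisfies $\cL f\le0$, with $f_y=0$ on the wall and $f\le0$ at $t=0$. This gives the lower bound with $m=m_0e^{-2M^2T_1}$.
\end{proof}

\section{Global gradient estimate}

\begin{proposition}\label{prop:grad}
We have $|p|+|r|\le C$ on $[0,T]\times\R^2_+$.
\end{proposition}

The three subsections below carry out the three steps described in the introduction.

\subsection{Oscillation estimate}

Fix $z_0=(t_0,x_0,y_0)$ with $0<t_0\le T$ and $y_0\ge0$. Let $\eta_0=u(z_0)$ and $d=1-\eta_0$. For $\rho>0$ we use the rescaled Crocco variables
\begin{equation}\label{coord}
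\tau=\frac{t-t_0}{\rho^2},\qquad \xi=\frac{x-x_0-\eta_0(t-t_0)}{d\rho^3},\qquad \eta=\frac{u-\eta_0}{d\rho},\qquad W=\frac wd.
\end{equation}
Because $\cL u=0$, every smooth function $\Psi$ satisfies
\begin{equation}\label{chain}
\rho^2\cL\big[\Psi(\tau,\xi,\eta)\big]=\Psi_\tau+\eta\Psi_\xi-W^2\Psi_{\eta\eta}.
\end{equation}
The cylinders
\[
\cR_\rho=\big\{(t,x,y):\ y\ge0,\ -1<\tau\le0,\ |\xi|<1,\ |\eta|<1\big\}
\]
increase with $\rho$ and may meet the wall. Let $\rho_0=\min\{1/2,\sqrt{t_0}\}$. On $\cR_{\rho_0}$ we have $d/2\le1-u\le3d/2$, and so $m/2\le W\le2M$.

\begin{lemma}\label{lem:osc}
There are $C,\alpha>0$, independent of $z_0$, such that
\[
\osc_{\cR_\rho}W\le C(\rho/\rho_0)^\alpha\quad\text{for }0<\rho\le\rho_0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The kernel.} Let $b=6M$ and $\lambda\in[m^2/4,4M^2]$, so that $b^2\ge9\lambda$. For $\zeta=(\tau,\xi,\eta)$ and $\zeta'=(\tau',\xi',\eta')$ with $s=\tau-\tau'>0$, set
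\begin{gather*}
V=\eta-\eta',\qquad N=2V-\frac{3(\xi-\xi'-s\eta')}{s},\qquad S=\frac{V^2-VN+N^2}{3s},\\
\Gamma(\zeta,\zeta')=s^{-5/2}\exp\Big(\frac{b^2}{3\lambda}-\frac S\lambda\Big).
\end{gather*}
Put $\Gamma=0$ for $s\le0$. This is Kolmogorov's kernel times a multiple of $s^{-1/2}$, and it is smooth for $\zeta\ne\zeta'$. We need four properties.
\smallskip

(a) Differentiation gives $S_\eta=N/s$, $S_{\eta\eta}=2/s$ and $S_\tau+\eta S_\xi=-S_\eta^2$. Thus, for $\lambda\le a\le\frac54\lambda$,
\[
\Gamma_\tau+\eta\Gamma_\xi-a\Gamma_{\eta\eta}
=\Big[\Big(1-\frac a\lambda\Big)\frac{S_\eta^2}{\lambda}+\Big(\frac{2a}\lambda-\frac52\Big)\frac1s\Big]\Gamma\le0.
\]

(b) Since $d\xi'd\eta'=\frac s3\,dVdN$, we have $\iint\Gamma\,d\xi'd\eta'\le Cs^{-1/2}$. This is integrable over $0<s\le1$.
\smallskip

(c) If $0<s\le1$ and $\Gamma>1$, then
\[
V^2-VN+N^2<b^2s+\tfrac{15}2\lambda s\log\tfrac1s\le b^2s\big(1+\log\tfrac1s\big)\le b^2.
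\]
In particular $|V|,|N|\le2b$. If also $V\le-b$, then $N(N-V)<0$. This forces $N<0$, and hence $\Gamma_\eta>0$.
\smallskip

(d) Let $\zeta_*=(-1,-b/2,b)$. At $(\zeta,\zeta')=(0,\zeta_*)$ we have $s=1$ and $S=b^2/4$, so $\Gamma\ge e^{3/4}>2$. By continuity there is $\theta\in(0,1/2)$, independent of $\lambda$, such that
\[
\Gamma\ge2\quad\text{for }\zeta\in[-\theta,\theta]^3,\quad \zeta'\in B:=\zeta_*+[0,\theta]^3.
\]

By (c), the points $\zeta$ with $\tau\le0$ and $\Gamma(\zeta,\zeta')>1$ for some $\zeta'\in B$ form a set that is bounded uniformly in $\lambda$. Fix $R\ge2$ so that this set and $B$ lie in a compact subset of $(-R^2,0]\times(-R^3,R^3)\times(-R,R)$.
\smallskip

\emph{Step 2. The barrier.} Let $R\rho\le\rho_0$, and use the variables \eqref{coord} at scale $\rho$. Let $W^+$ and $W^-$ be the supremum and infimum of $W$ on $\cR_{R\rho}$. We may assume $W^+>W^-$. Put
\[
\delta=\frac m{40M}(W^+-W^-)\le\frac{W^-}{10}.
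\]
The wall lies in $\{\eta\le0\}$ and $B$ lies in $\{\eta\ge b\}$. So $B$ corresponds to a subset of $\cR_{R\rho}$, and $W$ is a continuous function on $B$. For at least one choice of $W^*\in\{W^+,W^-\}$, the compact set
\[
\Sigma=\big\{\zeta'\in B:\ |W-W^*|\ge\tfrac12(W^+-W^-)\big\}
\]
has measure at least $\theta^3/2$. Take $\sqrt\lambda=W^-$ if $W^*=W^-$, and $\sqrt\lambda=W^+-\delta$ otherwise. Since $1.1^2<5/4$, at points of $\cR_{R\rho}$ we have
\begin{equation}\label{pinch}
|W-W^*|\le\delta\quad\Longrightarrow\quad\lambda\le W^2\le\tfrac54\lambda.
\end{equation}

Fix a smooth convex function $\beta$ on $[0,\infty)$ that vanishes exactly on $[0,1]$ and satisfies $0\le\beta'\le1$. Define
\[
\Psi(\zeta)=\kappa\int_\Sigma\beta\big(\Gamma(\zeta,\zeta')\big)\,d\zeta',\qquad f=\delta\Psi-|W-W^*|.
\]
By (b) we can fix the constant $\kappa>0$ so that $\Psi\le1$ for $\tau\le0$. By (d), $\Psi\ge\kappa\beta(2)\theta^3/2$ on $\cR_{\theta\rho}$.

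We apply Lemma \ref{lem:max} to $f$ in $\cR_{R\rho}$, where $W-W^*$ has a fixed sign. By the choice of $R$, the support of $f_+$ is compact. On this support $|W-W^*|\le\delta$. So the support avoids $\Sigma$, and $\Psi$ is smooth near it. There $\cL f=\delta\cL\Psi\le0$, by \eqref{chain}, \eqref{pinch}, (a) and the convexity of $\beta$. On the wall $W_y=0$ and $V\le-b$, so (c) gives $f_y\ge0$. Hence $f\le0$.

Thus $|W-W^*|\ge c(W^+-W^-)$ on $\cR_{\theta\rho}$ for a constant $c>0$, and so
\[
\osc_{\cR_{\theta\rho}}W\le(1-c)\osc_{\cR_{R\rho}}W.
\]
Iterating this inequality proves the lemma.
\end{proof}

\subsection{Horizontal gradient estimate}

Let
\[
P=\max\{1,\sup|p|\},\qquad Q=\sup|q|,
\]
with essential suprema over $[0,T]\times\R^2_+$. Both are finite by \eqref{class1}.

\begin{lemma}\label{lem:q}
We have $Q\le CP^3$ and $|r|\le Ce^{CP^2t}$.
\end{lemma}

\begin{proof}
For the first bound we may assume $Q\ge4\sup|q(0)|$ and $\Lambda:=Q/P\ge1$. Set
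\[
k=\max\{84,\,8M^2,\,14/m\},\qquad \chi=k^3\big(1-e^{-\sqrt\Lambda\,u/k^2}\big).
\]
Then $0\le\chi\le k^3$, and $\chi=0$ on the wall. Moreover
\begin{equation}\label{chi}
0\le\cL\chi\le\frac{M^2\Lambda}{k}\le\frac\Lambda8,\qquad\qquad \chi_y^2\ge12\Lambda\quad\text{where }\chi\le21.
\end{equation}
Indeed, where $\chi\le21$ the exponential is at least $1/2$ and $u\le42/k\le1/2$, so that $\chi_y\ge km\sqrt\Lambda/4$.

Let $(\bar p,\bar q)=\pm(p/P,q/Q)$, with either sign, and consider
\[
f=\bar q+\ve\big(\bar p^2+(\bar p+\chi)^2\big)-\frac12,\qquad \ve=\frac1{8(1+k^3)^2}.
\]
The middle term lies in $[0,1/4]$. So $f\le0$ at $t=0$, and $1/4\le\bar q\le1$ on $\{f>0\}$. By \eqref{wall}, $f_y=0$ on the wall. On $\{f>0\}$, equations \eqref{pqr} give
\begin{align*}
\ve^{-1}\cL f={}&2\ve^{-1}p_y\bar q+2(2\bar p+\chi)(2p\bar p_y-\Lambda\bar q)+2(\bar p+\chi)\cL\chi\\
&-2\bar p_y^2-2(\bar p_y+\chi_y)^2\\
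\le{}&CP|\bar p_y|+\Big(4-\frac\chi2\Big)\Lambda+\frac{1+\chi}4\Lambda-\bar p_y^2-\frac12\chi_y^2\\
\le{}&C_2P^2+\frac{17-\chi}4\Lambda-\frac12\chi_y^2\ \le\ C_2P^2-\Lambda.
\end{align*}
The last inequality is immediate where $\chi\ge21$, and follows from \eqref{chi} elsewhere. If $\Lambda\ge C_2P^2$, Lemma \ref{lem:max} gives $f\le0$ for both signs. Then $|q|\le Q/2$, which is impossible. Hence $Q\le C_2P^3$.

For the second bound, let $a(t)=(1+\sup|r(0)|)e^{\gamma t}$ and
\[
f=\pm r-a(t)\big(2-p^2/P^2\big).
\]
Again $f\le0$ at $t=0$ and $f_y=0$ on the wall. Using \eqref{pqr} and $r^2\le2f^2+8a^2$, we find
\begin{align*}
\cG f&\le2|p_yr|-\frac{2ap_y^2}{P^2}+\Big(\frac{2Q}P-\gamma\Big)a
\le\frac{P^2r^2}{2a}+\Big(\frac{2Q}P-\gamma\Big)a\\
&\le P^2f^2+\Big(4P^2+\frac{2Q}P-\gamma\Big)a.
\end{align*}
Choose $\gamma=4P^2+2Q/P\le CP^2$. Since $f$ is bounded, Lemma \ref{lem:max} gives $f\le0$.
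\end{proof}

\subsection{Vertical gradient estimate}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
By Lemma \ref{lem:q} it suffices to bound $P$. Let $\ell\ge1$ be a constant to be fixed below. We may assume $P\ge2\ell$, so that $P=\sup|p|$.

Take any $z_0$ with $\ell^2/P^2\le t_0\le T$, and use \eqref{coord} with $\rho=1/P\le\rho_0/\ell$. On $\cR_\rho$ put
\[
\sigma=\frac{w(z_0)}w-1,\qquad \psi=-\tau+\xi^2+\eta^2.
\]
Lemma \ref{lem:osc} gives $|\sigma|\le C\ell^{-\alpha}$. By \eqref{basic} we have $\cG\sigma=0$, so
\[
\cG(\sigma^2)=-2\sigma_y^2=-2p^2(1+\sigma)^2.
\]
By Lemma \ref{lem:q}, \eqref{chain} and the identity $\psi_y=2P\eta W$,
\[
|\cG p|/P+|\cG\psi|\le C_3P^2,
\]
where $C_3\ge1$ does not depend on $\ell$. Now fix $\ell$ so large that $32C_3\sigma^2\le1/4$, and consider
\[
f=\pm\frac pP+32C_3\sigma^2-\psi-\frac12.
\]
On $\{f>0\}$ we have $\psi<3/4$ and $|p|>P/4$. Thus $f_+$ has compact support in $\cR_\rho$ and vanishes on the wall. Since $|\sigma|\le1/2$, we also have
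\[
\cG f\le C_3P^2-64C_3\,p^2(1+\sigma)^2\le0\quad\text{on }\{f>0\}.
\]
Lemma \ref{lem:max} gives $f\le0$. So $|p|\le3P/4$ on the part of $\cR_\rho$ where $\psi<1/4$. As $z_0$ varies, we obtain
\begin{equation}\label{late}
|p|\le\tfrac34P\quad\text{for }\ell^2/P^2\le t\le T.
\end{equation}

It remains to treat $t\le\min\{T,\ell^2/P^2\}\le1$. For these times Lemma \ref{lem:q} gives
\[
|\cG p|=|wr|\le CMe^{C\ell^2}=:C_4.
\]
Lemma \ref{lem:max}, applied to $\pm p-\sup|p(0)|-C_4t$, yields $|p|\le\sup|p(0)|+C_4$ there. By \eqref{late}, $P$ is the supremum of $|p|$ over these times. Hence $P\le\sup|p(0)|+C_4$.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:2}]
We have $w_y=pw$, $u_x=w\int_0^yr\,dy'$ and $w_x=rw+pu_x$. So Proposition \ref{prop:grad} gives
\begin{equation}\label{final}
|w_y|\le Cw,\qquad |u_x|\le Cyw,\qquad |w_x|\le C(1+y)w.
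\end{equation}
Together with Proposition \ref{prop:mono}, this yields
\[
|v|\le C\int_0^\infty yw\,dy=C\int_0^\infty(1-u)\,dy\le\frac Cm\int_0^\infty w\,dy=\frac Cm.
\]
Let $\gamma=1+\sup|v|$. Since $\cL e^{-y}=-(1+v)e^{-y}$, we have $\cL e^{-\gamma t-y}\le0\le\cL e^{\gamma t-y}$. The function $1-u$ solves $\cL(1-u)=0$, equals $1$ on the wall, and is comparable to $e^{-y}$ at $t=0$. By Lemma \ref{lem:max},
\[
C^{-1}e^{-\gamma t-y}\le1-u\le Ce^{\gamma t-y}.
\]
Proposition \ref{prop:mono} and \eqref{final} now give \eqref{criterion} on $[0,T]$. The constants depend only on $c_0,C_0,T_1$, and $T<T_1$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We check that the solution has admissible data at time $T^*$. By Proposition \ref{prop:energy} and \eqref{vx}, $v_x$ is bounded on $[0,T^*)$. The function $Z=u_x/w$ vanishes on the wall, and \eqref{good} and \eqref{low} give
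\[
|\cG Z|=|v_x+u_x^2/w|\le C.
\]
Lemma \ref{lem:max}, applied to $\pm Z-C(1+t)$, shows that $|Z|\le C$. Hence $|w_x|=w|r+pZ|\le Ce^{-y}$ by Proposition \ref{prop:grad}.

Thus \eqref{class1}--\eqref{class2} hold uniformly in $T<T^*$. By \eqref{eq:P}, $u_t$ is bounded, so $u(t)$ converges uniformly as $t\uparrow T^*$. The pointwise and Sobolev bounds pass to the limit by weak compactness. In view of \eqref{shear}, the pair $u(T^*),u^s(T^*)$ satisfies \eqref{data1}--\eqref{data2} with new constants. The local existence theorem, applied at time $T^*$, continues the solution.
\end{proof}

Finally, suppose that $T^*<\infty$. The estimates of Theorem \ref{thm:2} with $T_1=T^*$ verify the hypothesis of Theorem \ref{thm:1}, which contradicts the definition of $T^*$. Hence $T^*=\infty$, and Theorem \ref{thm:2} is proved.

\end{document}
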